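\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\B{\mathfrak B}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\Q{\mathcal Q}
\def\G{\mathcal G}
\def\Qp{\mathrm{Q}_p}
\def\HS{\mathrm{HS}}
\def\Roe{\mathrm{Roe}(X,B)}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Quasi-Locality beyond Property A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-local operators, $\ell^p$-Roe-like algebras, ghosts, Schur multipliers}

\begin{abstract}
Let $X$ be a metric space with bounded geometry and $p\in(1,\infty)$. \v{S}pakula and Zhang proved that quasi-local operators on $\ell^p(X,E)$ are norm limits of finite propagation operators when $X$ has Property A. We replace Property A by a necessary and sufficient condition: every quasi-local ghost on $\ell^p(X)$ is compact, or equivalently, $X$ has an approximation property by Schur multipliers. For $p=2$ this recovers the recent theorem of Fu, Li and Zhang that Property A is necessary. For every $p\neq2$ we show that the condition is strictly weaker than Property A. It holds for all groups acting properly on CAT(0) cube complexes, and for bounded degree graphs of Hilbert space compression greater than $\frac1\pi\arccos|1-\frac2p|$. It is stable under group extensions, and so it even holds for some groups which do not coarsely embed into Hilbert space.
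\end{abstract}
\maketitle

\noindent\textit{Mathematics Subject Classification} (2020): 46H35, 47L10, 20F65, 46B85.

\section{Introduction}

The Roe algebras of a metric space $X$, and their $\ell^p$-variants, are defined as norm closures of algebras of finite propagation operators. They receive the higher indices of elliptic operators, and their elements are the band-dominated operators of Fredholm theory. In both subjects one would like to recognise these elements without having to construct approximants.

There is an obvious necessary condition. If $b$ is a limit of finite propagation operators, then $\|\chi_Ub\chi_V\|$ is uniformly small for sets $U,V$ which are far apart; that is, $b$ is \emph{quasi-local}. The question of whether this is sufficient goes back to Roe \cite{Roe}. Positive answers were given by Lange and Rabinovich \cite{LR} for $\Z^N$, by Engel \cite{Engel} under polynomial growth, and by \v{S}pakula--Tikuisis \cite{ST} and Li--Wang--Zhang \cite{LWZ} under straight finite decomposition complexity. \v{S}pakula and Zhang \cite[Theorem 3.3]{SZ} then proved, for $X$ of bounded geometry, that the answer is always positive when $p\in\{0,1,\infty\}$, and that it is positive for $p\in(1,\infty)$ if $X$ has Yu's Property A.

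The case $p=2$ has since been settled. Ozawa \cite{Oz} showed that the answer is negative when $X$ contains expanders, and Fu, Li and Zhang \cite[Theorem A]{FLZ} showed that it is negative whenever Property A fails. For the other $p\in(1,\infty)$, as far as we know, the theorem of \cite{SZ} has remained the best available.

This paper has two main results. The first (Theorem \ref{thm:main}) gives the exact hypothesis for every $p\in(1,\infty)$. Quasi-local operators belong to the appropriate $\ell^p$-Roe-like algebra if and only if all quasi-local ghosts on $\ell^p(X)$ are compact, if and only if they can be approximated by Schur multipliers of finite propagation. We call the last condition \emph{Property $\Qp$}. Property $\mathrm Q_2$ is Property A.

The second (Theorem \ref{thm:geom}) shows that the characterisation of \cite{FLZ} is special to Hilbert space. If $p\neq2$, then Property $\Qp$ holds as soon as $X$ has a coarse embedding into Hilbert space for which either the squared distances are integers, or the growth of the image is not too fast. This covers the box space of Arzhantseva, Guentner and \v{S}pakula \cite{AGS} and the non-exact groups of Arzhantseva and Osajda \cite{AO,Os}. On these spaces quasi-locality characterises the $\ell^p$-uniform Roe algebra for every $p\in[1,\infty]$ \emph{except} $p=2$.

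The reason for the difference is that, for a Hilbert space valued map $\Phi$, the kernels $\exp(-z\|\Phi(x)-\Phi(y)\|^2)$ are contractive Schur multipliers on $\B(\ell^p(X))$ whenever $|\arg z|\le\arcsin|1-\frac2p|$. This sector has interior exactly when $p\ne2$, and then analytic continuation is available. The estimate uses Herz's factorisation through $L^p$ \cite{Herz}, and the angle is familiar from the functional calculus for symmetric semigroups \cite{CD}. Analytic families of multipliers are a standard tool for weak amenability, for example of finite-dimensional cube complexes \cite{GH}; here no dimension bound is needed. For $p=2$, relations between coarse embeddability, quasi-locality and Schur multipliers are studied in \cite{LZZ}.

For the necessity part of Theorem \ref{thm:main} we follow the scheme of \cite{FLZ}: amplify a ghost by signs, and detect non-approximability by an averaging argument of the kind introduced in \cite{Oz}. The spectral theory and matrix discrepancy used in \cite{FLZ} are not available on $\ell^p$. We replace them by a sampling estimate (Proposition \ref{prop:sampling}), which borrows the ideas of reducing to flat vectors and of discarding a maximal bad set (compare \cite{BL,BT}).

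Section \ref{sec:prelim} fixes notation and contains three lemmas. Section \ref{sec:main} states the main results and proves the soft implications. The two substantial arguments occupy Sections \ref{sec:ghost} and \ref{sec:analytic}. Section \ref{sec:apps} gives permanence properties, examples, and the questions that we leave open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Throughout, $(X,d)$ has \emph{bounded geometry}, so that $N(R):=\sup_x\sharp B(x,R)$ is finite for all $R$. We fix $p\in(1,\infty)$ with conjugate exponent $q$. Banach spaces are complex, pairings $\langle\cdot,\cdot\rangle$ between dual Banach spaces are bilinear, and $b^*$ is the transpose of $b$.

For a Banach space $E$ put $\ell^p_E(X)=\ell^p(X;E)$. Let $P_U$ be multiplication by the characteristic function of $U\subseteq X$, and write $b_U=P_UbP_U$. Operators over a subset of $X$ are extended by zero. Sets $U,V$ are \emph{$R$-separated} if $d(x,y)>R$ for all $x\in U$, $y\in V$. If the sets $U_j$ are pairwise disjoint, and so are the sets $V_j$, then
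\begin{equation}\label{eq:blocks}
\Big\|\sum_jP_{U_j}b_jP_{V_j}\Big\|=\sup_j\|P_{U_j}b_jP_{V_j}\|.
\end{equation}

An operator $b$ on $\ell^p_E(X)$ is determined by its entries $b_{xy}\in\B(E)$. An operator, or a kernel $m:X\times X\to\C$, has \emph{propagation at most $S$} if its entries vanish for $d(x,y)>S$. The \emph{Schur product} $m\circ b$ has entries $m(x,y)b_{xy}$. We use the Schur test
\[
\|b\|\le\max\Big\{\sup_x\sum_y\|b_{xy}\|,\ \sup_y\sum_x\|b_{xy}\|\Big\}.
\]
In particular, if $m$ is bounded and has propagation at most $S$, then
\begin{equation}\label{eq:schur}
\|m\circ b\|\le N(S)\,\|m\|_\infty\sup_{d(x,y)\le S}\|b_{xy}\|.
\end{equation}

\subsection{Quasi-local operators and $\ell^p$-Roe-like algebras}
As in \cite{SZ}, we consider Banach subalgebras $B\subseteq\B(\ell^p_E(X))$ such that $\ell^\infty(X)B\ell^\infty(X)=B$ and $B$ is closed under \emph{block cutdowns} $b\mapsto\sum_je_jbe_j$, where the $e_j\in\ell^\infty(X)$ are disjointly supported positive contractions. We call such $B$ \emph{admissible}. The \emph{$\ell^p$-Roe-like algebra} $\Roe$ is the closure of the finite propagation operators in $B$. For $E=\C$ and $B=\B(\ell^p(X))$ it is the \emph{$\ell^p$-uniform Roe algebra} $B^p_u(X)$.

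\begin{defn}
Let $\nu_b(R)$ be the supremum of $\|P_UbP_V\|$ over $R$-separated sets $U,V$. The operator $b$ is \emph{quasi-local} if $\nu_b(R)\to0$ as $R\to\infty$. A \emph{modulus} is a non-increasing function $\omega:[0,\infty)\to(0,1]$ tending to $0$. We write $\Q^p_\omega(X;E)$ for the set of contractions $b$ on $\ell^p_E(X)$ with $\nu_b\le\omega$, and omit $E$ when $E=\C$. An operator on $\ell^p(X)$ is a \emph{ghost} if $b_{xy}\to0$ as $(x,y)$ leaves the finite subsets of $X\times X$.
\end{defn}

Elements of $\Roe$ are quasi-local, and every quasi-local contraction lies in some $\Q^p_\omega(X;E)$.

\begin{lem}\label{lem:scalar}
Given $b\in\Q^p_\omega(X;E)$, $\xi:X\to E$ and $\eta:X\to E^*$, there is $\tilde b\in\Q^p_\omega(X)$ with
$\langle b_{xy}\xi(y),\eta(x)\rangle=\|\eta(x)\|\,\tilde b_{xy}\,\|\xi(y)\|$ for all $x,y$.
\end{lem}

\begin{proof}
Let $I:\ell^p(X)\to\ell^p_E(X)$ be pointwise multiplication by $\xi(y)/\|\xi(y)\|$, and let $J:\ell^p_E(X)\to\ell^p(X)$ be pointwise pairing with $\eta(x)/\|\eta(x)\|$, where $0/0=0$. Both are contractions commuting with every $P_U$. Take $\tilde b=JbI$.
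\end{proof}

\subsection{Flat vectors}
For $u:X\to[0,\infty)$ write $u(W)=\sum_{x\in W}u(x)$.

\begin{lem}\label{lem:layers}
Let $u:X\to[0,\infty)$ be finitely supported, $R\ge0$ and $M>1$. There is a partition $\supp u=W_0\sqcup W_1\sqcup\dots\sqcup W_n$ such that $W_1,\dots,W_n$ are pairwise $R$-separated, $\max_{W_j}u\le M\min_{W_j}u$ for $j\ge1$, and
\[
u(W_0)\le N(R)\,u(X)/\log M.
\]
\end{lem}

\begin{proof}
Choose $s\in[0,1]$ uniformly at random, and give $x\in\supp u$ the level $\lfloor s+\log_Mu(x)\rfloor$. Let $W_0$ consist of the points within distance $R$ of a point of higher level, and sort the other points by level. The probability that $y$ has higher level than $x$ is at most
\[
\max\Big\{0,\log_M\frac{u(y)}{u(x)}\Big\}\le\frac{u(y)}{u(x)\log M}.
\]
Hence $\E\,u(W_0)\le\sum_x\sum_{y\in B(x,R)}u(y)/\log M$, and some $s$ works.
\end{proof}

\begin{lem}\label{lem:witness}
For every modulus $\omega$ and $\varepsilon>0$ there is $c>0$ with the following property. If $b\in\Q^p_\omega(X)$ and $\|b\|>\varepsilon$, then there are a finite non-empty $Y\subseteq X$ and $\xi,\eta$ supported in $Y$ with
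\begin{equation}\label{eq:witness}
\|\xi\|_\infty\le1,\qquad\|\eta\|_\infty\le1,\qquad|\langle b\xi,\eta\rangle|\ge c\,\sharp Y.
\end{equation}
If $b=b_U$, we may take $Y\subseteq U$.
\end{lem}

\begin{proof}
Take finitely supported unit vectors $\xi\in\ell^p(X)$, $\eta\in\ell^q(X)$ with $|\langle b\xi,\eta\rangle|>\varepsilon$; if $b=b_U$, take them supported in $U$. Choose $R$ with $\omega(R)\le\varepsilon/16$. Apply Lemma \ref{lem:layers} to $u=|\xi|^p+|\eta|^q$, and put $\xi_j=P_{W_j}\xi$, $\eta_j=P_{W_j}\eta$. For large $M$, chosen independently of $b$, we have $\|\xi_0\|_p+\|\eta_0\|_q\le\varepsilon/4$.

Let $V$ be the union of a uniformly random subfamily of $W_1,\dots,W_n$, and $V'$ the union of the rest. Then
\[
\sum_{i,j\ge1,\ i\ne j}P_{W_i}bP_{W_j}=4\,\E P_VbP_{V'}
\]
has norm at most $\varepsilon/4$. Therefore
$\sum_{j\ge1}|\langle b\xi_j,\eta_j\rangle|>\frac\varepsilon2\ge\frac\varepsilon4\sum_{j\ge1}u(W_j)$.
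So for some $j\geq1$, with $t=\max_{W_j}u$,
\[
|\langle b\xi_j,\eta_j\rangle|>\frac\varepsilon4u(W_j)\ge\frac{\varepsilon t}{4M}\,\sharp W_j.
\]
Take $Y=W_j$, the vectors $t^{-1/p}\xi_j$ and $t^{-1/q}\eta_j$, and $c=\varepsilon/(4M)$.
\end{proof}

\section{The main theorems}\label{sec:main}

\begin{defn}
The space $X$ has \emph{Property $\Qp$} if for every modulus $\omega$ and $\varepsilon>0$ there is a bounded kernel $m$ of finite propagation such that $\|b-m\circ b\|\le\varepsilon$ for all $b\in\Q^p_\omega(X)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a metric space with bounded geometry and $p\in(1,\infty)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ has Property $\Qp$.
\item For every Banach space $E$ and admissible $B\subseteq\B(\ell^p_E(X))$, every quasi-local $b\in B$ lies in $\Roe$.
\item Every quasi-local operator on $\ell^p(X)$ lies in $B^p_u(X)$.
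\item Every quasi-local ghost on $\ell^p(X)$ is compact.
\item For every modulus $\omega$ and $\varepsilon>0$ there is $S$ such that $\|b\|\le\varepsilon$ for each $b\in\Q^p_\omega(X)$ whose entries vanish on $\{d(x,y)\le S\}$.
\end{enumerate}
\end{thm}

By \cite[Theorem 3.3]{SZ}, Property A implies (ii) for all $p\in(1,\infty)$. Roe and Willett \cite[Theorem 1.3]{RW} proved that if $X$ fails Property A, then $B^2_u(X)$ contains a non-compact ghost. Thus \emph{Property $\mathrm Q_2$ is equivalent to Property A}, and the case $p=2$ of Theorem \ref{thm:main} recovers the characterisation in \cite{FLZ}. For the other exponents we have the following.

\begin{thm}\label{thm:geom}
Let $p\in(1,\infty)\setminus\{2\}$, and let $\Phi$ be a coarse embedding of a bounded geometry space $X$ into a real Hilbert space. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\|\Phi(x)-\Phi(y)\|^2\in\Z$ for all $x,y\in X$;
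\item there are $C>0$ and $0<\gamma<\pi/\arccos|1-\frac2p|$ such that
\[
\sharp\{y\in X:\|\Phi(x)-\Phi(y)\|\le\rho\}\le C\exp(C\rho^\gamma)\qquad(x\in X,\ \rho\ge0).
\]
\end{enumerate}
Then $X$ has Property $\Qp$.
\end{thm}

In Theorem \ref{thm:main}, (ii)$\Rightarrow$(iii) is trivial and (iii)$\Rightarrow$(iv) is proved in Section \ref{sec:ghost}. Here are the other three implications.

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(i)$\Rightarrow$(ii)}]
Let $m$ be the kernel given by (i) for $\omega$ and $\varepsilon$, with propagation at most $S$. Pairing with finitely supported $\xi:X\to E$ and $\eta:X\to E^*$, and using Lemma \ref{lem:scalar}, we get
\begin{equation}\label{eq:vector}
\|b-m\circ b\|\le\varepsilon\qquad\text{for all $E$ and all }b\in\Q^p_\omega(X;E).
\end{equation}
It remains to see that $m\circ b\in B$ when $b\in B$. By bounded geometry, the pairs $(x,y)$ with $d(x,y)\le S$ fall into finitely many families $\{(x_i,y_i)\}_i$, in each of which the sets $\{x_i,y_i\}$ are pairwise disjoint. One family contributes $fb'P_V$ to $m\circ b$, where $b'$ is the block cutdown of $b$ along the sets $\{x_i,y_i\}$, $f=\sum_im(x_i,y_i)\chi_{\{x_i\}}$, and $V=\{y_i\}_i$. This operator lies in $B$.
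\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(iv)$\Rightarrow$(v)}]
Suppose that $b_n\in\Q^p_\omega(X)$ vanishes on $\{d(x,y)\le n\}$ and $\|b_n\|>\varepsilon$ for all $n$. Each row and column of $b_n$ has norm at most $\omega(n)$, so $\|b_nP_F\|+\|P_Fb_n\|\to0$ for every finite $F$. We can therefore choose inductively $n_j\to\infty$ and disjoint finite sets $Y_j$ with $\|P_{Y_j}b_{n_j}P_{Y_j}\|>\varepsilon/2$. By \eqref{eq:blocks}, the operator $\sum_jP_{Y_j}b_{n_j}P_{Y_j}$ lies in $\Q^p_\omega(X)$. It is a non-compact ghost.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(v)$\Rightarrow$(i)}]
Let $S$ be given by (v) for $\omega$ and $\varepsilon$. Fix a finite $Y\subseteq X$, and let $K$ be the set of kernels on $Y\times Y$ of the form
\[
k(x,y)=\eta(x)b_{xy}\xi(y),\qquad b\in\Q^p_\omega(Y),\quad\|\xi\|_p\le1,\quad\|\eta\|_q\le1.
\]
This set is compact and balanced, and contains a non-zero multiple of every matrix unit. It is also convex. Indeed, given $n$ such kernels and convex weights $t_i$, apply Lemma \ref{lem:scalar} with $E=\ell^p_n$ to the direct sum of the operators and the vectors $(t_i^{1/p}\xi_i)_i$ and $(t_i^{1/q}\eta_i)_i$.

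Hence $K$ is the dual unit ball of the norm
\[
\|m\|_\omega:=\sup_{k\in K}\Big|\sum_{x,y}m(x,y)k(x,y)\Big|=\sup_{b\in\Q^p_\omega(Y)}\|m\circ b\|.
\]
By the Hahn--Banach theorem, the distance in this norm from the constant kernel $1$ to the kernels of propagation at most $S$ is the supremum of $|\sum_{x,y}k(x,y)|$ over those $k\in K$ that vanish on $\{d(x,y)\le S\}$. For such $k$, the operator $P_{\supp\eta}bP_{\supp\xi}$ also vanishes there. By (v) it has norm at most $\varepsilon$, so $|\sum k(x,y)|\le\varepsilon$.

We obtain $m_Y$ of propagation at most $S$ with $\|1-m_Y\|_\omega\le\varepsilon$. If $d(x,y)\le S$, then $\omega(S)$ times the matrix unit at $(x,y)$ lies in $\Q^p_\omega(Y)$, so $|1-m_Y(x,y)|\le\varepsilon/\omega(S)$. Any pointwise cluster point $m$ of the kernels $m_Y$, as $Y$ exhausts $X$, is as required.
\end{proof}

\section{Proof that ghosts obstruct approximation}\label{sec:ghost}

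In this section we prove (iii)$\Rightarrow$(iv) in Theorem \ref{thm:main}. Give $\C^k$ the Euclidean norm $|\cdot|$ and the pairing $e\cdot e'=\sum_je_je'_j$. Since $\C^k$ embeds isometrically into an $L^p$-space by means of complex Gaussian variables, $\|a\otimes1\|=\|a\|$ on $\ell^p(Y;\C^k)$ for every operator $a$ on $\ell^p(Y)$.

A function $v:Y\to\{\pm1\}^k$ gives a multiplication operator $v:\ell^p(Y)\to\ell^p(Y;\C^k)$ and an operator $v^*$ in the opposite direction, $(v^*u)(x)=v(x)\cdot u(x)$. Both have norm $\sqrt k$. The next result says that this factor can be avoided if we compose with an operator of small Hilbert--Schmidt norm and discard a few points. Here $\|T\|_{\HS}$ denotes the Euclidean norm of the array of all scalar entries of $T$.

\begin{prop}\label{prop:sampling}
There are constants $C_p\ge1$, $\tau=\tau(p,k)>0$ and $\Lambda=\Lambda(X,p,k,R)$ with the following property. Let $Y\subseteq X$ be finite, and let $T:\ell^p(Y;\C^l)\to\ell^p(Y;\C^k)$ be a contraction within distance $\tau$ of an operator of propagation at most $R$. Then to every $v:Y\to\{\pm1\}^k$ one can assign $Z=Z(v)\subseteq Y$ such that
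\begin{equation}\label{eq:s1}
\|P_Uv^*TP_{V\cap Z}\|\le C_p\|P_UTP_V\|^{1/2}\qquad(U,V\subseteq Y),
\end{equation}
and, when $v$ is uniformly random,
\begin{equation}\label{eq:s2}
\E\,\sharp(Y\setminus Z)\le\Lambda\,(\sharp Y)^{1/2}\|T\|_{\HS}.
\end{equation}
\end{prop}

\begin{proof}
For $\sigma\in\{\pm1\}^k$ and $e\in\C^k$, put $\phi_\sigma(e)=|\sigma\cdot e|^{2p}/|e|^p$, with $\phi_\sigma(0)=0$. Let $\bar\phi$ be the average of the $\phi_\sigma$. By Khintchine's inequality, $\bar\phi(e)\le K|e|^p$, where $K$ depends only on $p$. The functions $g_\sigma=\phi_\sigma-\bar\phi$ are $C^1$ and homogeneous of degree $p$, so for some $L=L(p,k)$,
\[
|g_\sigma(e)-g_\sigma(e')|\le L\max\{|e|,|e'|\}^{p-1}|e-e'|.
\]
For $u\in\ell^p(Y;\C^k)$ define $G(u)=\sum_xg_{v(x)}(u(x))$. H\"older's inequality gives
\begin{equation}\label{eq:lip}
|G(u)-G(u')|\le L(\|u\|+\|u'\|)^{p-1}\|u-u'\|.
\end{equation}
Choose $\tau\le1$ with $3^{p-1}L\tau\le1$, and $M>1$ with $2\cdot4^{p-1}L\,(N(2R)/\log M)^{1/p}\le1$. Let $a$ have propagation at most $R$ and $\|T-a\|\le\tau$. Then $\|a\|\le2$, and $|G(T\xi)-G(a\xi)|\le\|\xi\|^p$ for all $\xi$.

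Call $\xi$ \emph{bad} if $1/M\le|\xi(y)|^p\le1$ on $\supp\xi$ and $G(a\xi)>2\|\xi\|^p$. Choose a maximal family of bad vectors with pairwise $2R$-separated supports. Let $\zeta$ be their sum, $W=\supp\zeta$, and let $Z$ be the set of points of $Y$ which are $2R$-separated from $W$. By maximality, no bad vector is supported in $Z$. Note that $\xi\mapsto G(a\xi)$ is additive on vectors with $2R$-separated supports, because their images under $a$ are disjointly supported.

\emph{Step I: proof of \eqref{eq:s1}.} Let $\xi$ be supported in $Z$. Apply Lemma \ref{lem:layers} to $|\xi(\cdot)|^p$ with parameters $2R$ and $M$, and put $\xi_j=P_{W_j}\xi$. For $j\ge1$ the vector $\xi_j/\|\xi_j\|_\infty$ is not bad, so $G(a\xi_j)\le2\|\xi_j\|^p$. By \eqref{eq:lip} and the choice of $M$, removing $\xi_0$ changes $G(a\xi)$ by at most $\|\xi\|^p$. Thus $G(a\xi)\le3\|\xi\|^p$, and $u=T\xi$ satisfies
\[
\sum_x\phi_{v(x)}(u(x))=G(u)+\sum_x\bar\phi(u(x))\le(K+4)\|\xi\|^p.
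\]
By the Cauchy--Schwarz inequality,
\[
\sum_{x\in U}|v(x)\cdot u(x)|^p=\sum_{x\in U}|u(x)|^{p/2}\phi_{v(x)}(u(x))^{1/2}\le(K+4)^{1/2}\|P_Uu\|^{p/2}\|\xi\|^{p/2}.
\]
This gives \eqref{eq:s1} with $C_p=(K+4)^{1/(2p)}$.

\emph{Step II: proof of \eqref{eq:s2}.} Let $r$ be the radial retraction of $\C^k$ onto the ball of radius $2N(R)$. It is $1$-Lipschitz and fixes $0$. Since $\|\zeta\|_\infty\le1$, we have $r\circ a\zeta=a\zeta$. Also $G(a\zeta)\ge2\|\zeta\|^p$, so \eqref{eq:lip} yields $G(r\circ T\zeta)\ge\|\zeta\|^p\ge\sharp W/M$. Hence
\begin{equation}\label{eq:W}
\sharp W\le M\sup_{\|\xi\|_\infty\le1}\sum_xh_x\big((T\xi)(x)\big),\qquad h_x:=g_{v(x)}\circ r.
\end{equation}
The random functions $h_x$ are independent, have mean zero at each point, and are $L'$-Lipschitz with $L'=L(2N(R))^{p-1}$.

We use two standard facts (see \cite{LT}). Gaussian symmetrisation bounds the expectation of the supremum in \eqref{eq:W} by $\sqrt{2\pi}\,\E\sup_\xi\sum_x\gamma_xh_x((T\xi)(x))$, where the $\gamma_x$ are standard Gaussians, independent of each other and of $v$. The Sudakov--Fernique inequality says that, of two centred Gaussian processes, the one with smaller $L^2$-increments has the smaller expected supremum. For fixed $v$, apply it to the last process and to $L'\re\langle T\xi,\Gamma\rangle$, where the real and imaginary parts of the coordinates of $\Gamma:Y\to\C^k$ are independent standard Gaussians. We get
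\[
\E\,\sharp W\le\sqrt{2\pi}\,ML'\,(\sharp Y)^{1/2}\,\E\|T^*\Gamma\|_2\le2\sqrt\pi\,ML'\,(\sharp Y)^{1/2}\|T\|_{\HS}.
\]
Finally, $\sharp(Y\setminus Z)\le N(2R)\,\sharp W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(iii)$\Rightarrow$(iv)}]
Assume (iii), and suppose that $b\in\Q^p_\omega(X)$ is a non-compact ghost. For finite $F$ the operator $b-b_{X\setminus F}$ has finite rank, so the norms $\|b_{X\setminus F}\|$ are bounded below. By Lemma \ref{lem:witness} there is $c>0$ such that, outside every finite set, we can find $Y,\xi,\eta$ satisfying \eqref{eq:witness}. Put $C=C_pC_q$.

\emph{Claim.} For every $S$ and every finite $F\subseteq X$, there are a finite $Y\subseteq X\setminus F$ and an operator $t$ on $\ell^p(Y)$ such that $t/C\in\Q^p_{\omega^{1/4}}(Y)$ and $t$ has distance at least $c/4$ from the operators of propagation at most $S$.

Granting this, apply it for $S=1,2,\dots$ with disjoint sets $Y$. By \eqref{eq:blocks}, the direct sum of the resulting operators is quasi-local. Its distance from $B^p_u(X)$ is at least $c/4$, contradicting (iii). So it suffices to prove the claim.

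\emph{Choice of parameters.} Choose $k$ and then $\delta>0$ with
\[
(C+c)N(S)k^{-1/2}\le c/4,\qquad k(\delta^{1/p}+\delta^{1/q})\le c/4.
\]
By (iii) there is $R$ such that $b$ is within $k^{-1/2}\min\{\tau(p,k),\tau(q,k)\}$ of an operator of propagation at most $R$. Let $\Lambda$ be the larger of $\Lambda(X,p,k,R)$ and $\Lambda(X,q,k,R)$.

For every $R'$ we have $\|b\chi_{\{x\}}\|_p\le\nu_b(R')+N(R')\sup_y|b_{yx}|$. Since $b$ is a quasi-local ghost, its columns therefore tend to zero in $\ell^p$-norm, and likewise its rows tend to zero in $\ell^q$-norm. Enlarge $F$ so that these norms are at most $\delta/(\Lambda\sqrt k)$ outside $F$, and take $Y\subseteq X\setminus F$, $\xi$, $\eta$ as in \eqref{eq:witness}. As $\min\{p,q\}\le2$, summing over either columns or rows gives
\begin{equation}\label{eq:HS}
\Lambda\sqrt k\,\|b_Y\|_{\HS}\le\delta\,(\sharp Y)^{1/2}.
\end{equation}

\emph{Construction.} Let $v,w:Y\to\{\pm1\}^k$ be independent and uniformly random. Apply Proposition \ref{prop:sampling}, with exponent $q$ and signs $w$, to $b_Y^*\otimes1$ on $\ell^q(Y;\C^k)$. We obtain a set $Z_1$. Transposing \eqref{eq:s1}, we see that
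\[
T=C_q^{-1}P_{Z_1}(b_Y\otimes1)w:\ \ell^p(Y)\to\ell^p(Y;\C^k)
\]
satisfies $\|P_UTP_V\|\le\|P_UbP_V\|^{1/2}$. In particular $T$ is a contraction. It is within $\tau(p,k)$ of an operator of propagation at most $R$, and $\|T\|_{\HS}\le\sqrt k\|b_Y\|_{\HS}$. For each $w$, apply the proposition to $T$, with exponent $p$ and signs $v$, to obtain a set $Z_2$. Put
\[
t^0=v^*(b_Y\otimes1)w=\sum_{j=1}^kv_jb_Yw_j,\qquad t=P_{Z_1}t^0P_{Z_2}.
\]
Then $\|P_UtP_V\|\le C\|P_UbP_V\|^{1/4}$ for all $U,V$, so $t/C\in\Q^p_{\omega^{1/4}}(Y)$ for all $v,w$. By \eqref{eq:s2} and \eqref{eq:HS}, $\E\,\sharp(Y\setminus Z_i)\le\delta\,\sharp Y$ for $i=1,2$.

\emph{Non-approximability.} For an operator $a$ on $\ell^p(Y)$, define
\[
\Theta(a)=\frac1{k\,\sharp Y}\sum_{j=1}^k\langle a(w_j\xi),v_j\eta\rangle
=\frac1{\sharp Y}\sum_{x,y}\frac{v(x)\cdot w(y)}k\,\eta(x)a_{xy}\xi(y).
\]
The first expression shows that $|\Theta(a)|\le\|a\|$. Since $t^0_{xy}=(v(x)\cdot w(y))b_{xy}$ and $\E(v(x)\cdot w(y))^2=k$, the second gives $\E\,\Theta(t^0)=\langle b\xi,\eta\rangle/\sharp Y$. Moreover $\|t^0\|\le k$ and $\|\xi\|_\infty,\|\eta\|_\infty\le1$, so by Jensen's inequality
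\[
\E|\Theta(t^0-t)|\le k\,\E\bigg[\Big(\frac{\sharp(Y\setminus Z_2)}{\sharp Y}\Big)^{1/p}+\Big(\frac{\sharp(Y\setminus Z_1)}{\sharp Y}\Big)^{1/q}\bigg]\le\frac c4.
\]
Thus $|\E\,\Theta(t)|\ge3c/4$.

Suppose that for every $v,w$ there were $a=a(v,w)$ of propagation at most $S$ with $\|t-a\|<c/4$. The entries of $a$ are bounded by $C+c$, and $\E|v(x)\cdot w(y)|\le\sqrt k$. Hence $\E|\Theta(a)|\le(C+c)N(S)k^{-1/2}\le c/4$, which gives $|\E\,\Theta(t)|\le c/2$. This contradiction proves the claim.
\end{proof}

\section{Proof of the geometric criteria for $p\ne2$}\label{sec:analytic}

In this section we prove Theorem \ref{thm:geom}. Let $p\neq2$, let $\Phi$ be a coarse embedding of $X$ into a real Hilbert space, and put
\[
\psi(x,y)=\|\Phi(x)-\Phi(y)\|^2,\qquad\theta=\arcsin\Big|1-\frac2p\Big|>0,\qquad\Sigma=\{0\}\cup\{z:|\arg z|\le\theta\}.
\]
Write $\G_zb=e^{-z\psi}\circ b$. Let $(g_x)_{x\in X}$ be centred jointly Gaussian real variables with $\E g_xg_y=\langle\Phi(x),\Phi(y)\rangle$.

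\begin{lem}\label{lem:sector}
For $z\in\Sigma$, the map $\G_z$ is a contraction on $\B(\ell^p(X))$. For each $b$, the function $z\mapsto\G_zb$ is norm holomorphic on the interior of $\Sigma$.
\end{lem}

\begin{proof}
For $s,t\in\mathbb R$ put $\alpha=s+it$ and $\beta=(p-1)s-it$. Then $\alpha+\beta=ps$ and
\[
\alpha\beta=(p-1)s^2+t^2+i(p-2)st.
\]
The ratio $(p-2)st/((p-1)s^2+t^2)$ takes all values of modulus at most $|p-2|/(2\sqrt{p-1})=\tan\theta$. By homogeneity, every $z\in\Sigma$ has the form $\alpha\beta/2$.

With $n_x=\|\Phi(x)\|^2$, define
\[
f(y)=\exp\big(\alpha g_y-\tfrac12\alpha ps\,n_y\big),\qquad h(x)=\exp\big(\beta g_x-\tfrac12\beta ps\,n_x\big).
\]
Since $p\re\alpha=q\re\beta=ps$, we have $\E|f(y)|^p=\E|h(x)|^q=1$. From $2\E g_xg_y=n_x+n_y-\psi(x,y)$ we get
\[
\tfrac12\E(\alpha g_y+\beta g_x)^2=\tfrac12ps(\alpha n_y+\beta n_x)-\tfrac12\alpha\beta\,\psi(x,y),
\]
and hence $\E\,h(x)f(y)=e^{-z\psi(x,y)}$. For finitely supported $\xi,\eta$, H\"older's inequality now gives
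\begin{equation}\label{eq:gauss}
|\langle(\G_zb)\xi,\eta\rangle|=|\E\langle b(f\xi),h\eta\rangle|\le\|b\|\,\E\big(\|f\xi\|_p\|h\eta\|_q\big)\le\|b\|\,\|\xi\|_p\|\eta\|_q.
\end{equation}
Finally, a bounded operator valued function with holomorphic matrix entries is norm holomorphic, by Cauchy's formula.
\end{proof}

The next proof adapts the commutator estimate of \cite[Theorem 2.8]{ST}, in the form given in \cite{Oz}, to functions that vary slowly only with high probability.

\begin{lem}\label{lem:cont}
If $b\in\B(\ell^p(X))$ is quasi-local, then $\|\G_zb-b\|\to0$ as $z\to0$ in $\Sigma$.
\end{lem}

\begin{proof}
Assume $\|b\|\le1$, and first let $z=t^2/2$ be real. Taking $s=0$ above gives $f(x)=e^{itg_x}$ and $h=\bar f$. Fix $n\ge4$ and $R$, and let $\lambda=e^{2\pi i/n}$. Consider the random set
\[
Z=\{x:|f(x)-f(y)|<|\lambda-1|\text{ for all }y\in B(x,R)\}.
\]
We have $\E|f(x)-f(y)|^2\le t^2\psi(x,y)$, and $\psi$ is bounded on $\{d(x,y)\le R\}$. By bounded geometry and Markov's inequality, $\kappa_t:=\sup_x\mathbb P(x\notin Z)\to0$ as $t\to0$.

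For $j\in\Z/n$, let $Z_j$ consist of those $x\in Z$ with $\arg f(x)\in[2\pi j/n,2\pi(j+1)/n)$. Put $f'=\sum_j\lambda^j\chi_{Z_j}$, so that $|f-f'|\le2\pi/n$ on $Z$. Then
\[
\bar f'b_Zf'-b_Z=\sum_{l\in\Z/n}(\lambda^l-1)\sum_jP_{Z_j}bP_{Z_{j+l}}.
\]
If $l\ne0,\pm1$, the sets $Z_j$ and $Z_{j+l}$ are $R$-separated. So \eqref{eq:blocks} bounds the norm of this operator by $4\pi/n+2n\nu_b(R)$, and therefore $\|\bar fb_Zf-b_Z\|\le8\pi/n+2n\nu_b(R)$. For finitely supported unit vectors $\xi,\eta$ it follows that
\[
|\langle(\bar fbf-b)\xi,\eta\rangle|\le\frac{8\pi}n+2n\nu_b(R)+2\|P_{X\setminus Z}\xi\|_p+2\|P_{X\setminus Z}\eta\|_q.
\]
Taking expectations, we obtain
\[
\|\G_{t^2/2}b-b\|\le\frac{8\pi}n+2n\nu_b(R)+2\kappa_t^{1/p}+2\kappa_t^{1/q}.
\]
Let $t\to0$, then $R\to\infty$, then $n\to\infty$. This settles the real case.

For $z\in\Sigma$ and $t>0$ we have $\|\G_zb-b\|\le2\|\G_tb-b\|+\|\G_{z+t}b-\G_tb\|$. As $t$ is interior to $\Sigma$, the last term tends to $0$ with $z$, and the lemma follows.
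\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Let $b\in\B(\ell^p(X))$ be quasi-local. By Theorem \ref{thm:main}, it suffices to show that $b\in B^p_u(X)$. Since $\Phi$ is a coarse embedding, a kernel supported in $\{\psi\le r\}$ has finite propagation.

(a) Choose $t_0$ so large that the segment $t_0+i[-\pi,\pi]$ lies in the interior of $\Sigma$. For an integer $r\ge0$, let $b_r=\chi_{\{\psi=r\}}\circ b$. Since $\psi$ is integer valued, comparing entries gives
\[
b_r=\frac1{2\pi}\int_{-\pi}^{\pi}e^{r(t_0+is)}\,\G_{t_0+is}b\,ds,
\]
so $\|b_r\|\le e^{rt_0}\|b\|$. For $t>t_0$ the series $\G_tb=\sum_re^{-rt}b_r$ thus converges in norm, and $\G_tb\in B^p_u(X)$.

The image of $\G_zb$ in the Banach space $\B(\ell^p(X))/B^p_u(X)$ is holomorphic on the interior of $\Sigma$ and vanishes on $(t_0,\infty)$. So it vanishes identically. Letting $z\to0$ and using Lemma \ref{lem:cont}, we get $b\in B^p_u(X)$.

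(b) Put $\varphi=\pi/2-\theta=\arccos|1-\frac2p|$, and choose $\kappa$ with $\gamma/2<\kappa<\pi/(2\varphi)$. The function $F(\zeta)=\exp(-(1+\zeta)^\kappa)$ is continuous on the closed sector $|\arg(1+\zeta)|\le\varphi$ and holomorphic inside it. There it satisfies $|F(\zeta)|\le\exp(-|1+\zeta|^\kappa\cos(\kappa\varphi))$, with $\cos(\kappa\varphi)>0$. For $r\ge0$, Cauchy's formula gives
\[
F(r)=\frac1{2\pi i}\int\frac{F(\zeta)}{\zeta-r}\,d\zeta,
\]
where the integral is over the two boundary rays $\zeta=-1+se^{\pm i\varphi}$, $s\geq0$. On these rays $\re(e^{\pm i\theta}\zeta)=-\cos\theta$, with matching signs. Hence
\[
\frac1{r-\zeta}=e^{\pm i\theta}\int_0^\infty\exp(-ue^{\pm i\theta}r)\exp(ue^{\pm i\theta}\zeta)\,du,\qquad|\exp(ue^{\pm i\theta}\zeta)|=e^{-u\cos\theta}.
\]
By Fubini's theorem there is a finite complex measure $\mu$ on the boundary of $\Sigma$ such that $F(r)=\int e^{-zr}\,d\mu(z)$ for all $r\ge0$. Pairing with finitely supported vectors, we deduce that
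\[
\|F(t\psi)\circ b-F(0)b\|\le\int\|\G_{tz}b-b\|\,d|\mu|(z)\qquad(t>0).
\]
The right side tends to $0$ as $t\to0$, by Lemmas \ref{lem:sector} and \ref{lem:cont} and dominated convergence.

On the other hand, for fixed $t>0$ and an integer $r\geq0$, the growth hypothesis gives
\[
\sup_x\sum_{y:\,\psi(x,y)\ge r}F(t\psi(x,y))\le\sum_{n\ge r}C\exp\big(C(n+1)^{\gamma/2}-(tn)^\kappa\big).
\]
This tends to $0$ as $r\to\infty$, because $\kappa>\gamma/2$. By the Schur test, $F(t\psi)\circ b\in B^p_u(X)$. Since $F(0)\ne0$, we conclude that $b\in B^p_u(X)$.
\end{proof}

\section{Applications and Questions}\label{sec:apps}

\subsection{Permanence properties}
Countable groups are given proper left invariant metrics.

\begin{prop}\label{prop:perm}
Let $X$ and $X'$ have bounded geometry.
\begin{enumerate}[\rm(1)]
\item If $X$ coarsely embeds into $X'$ and $X'$ has Property $\Qp$, then so does $X$.
\item If $K$ is a normal subgroup of a countable group $G$, and $K$ and $G/K$ have Property $\Qp$, then so does $G$.
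\item Property $\Qp$ implies Property $\mathrm Q_r$ for all $r\in(1,\infty)$ with $|\frac1r-\frac12|\ge|\frac1p-\frac12|$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2), consider a map $\pi:X\to X'$ such that $d(\pi x,\pi y)$ is bounded in terms of $d(x,y)$, where $X'$ has Property $\Qp$. Assume that, for each $R$, the subspaces $\pi^{-1}B(x',R)$ satisfy Theorem \ref{thm:main}(v) with constants $S$ independent of $x'$. We show that $X$ satisfies (v).

Let $E=\ell^p(X)$. An operator $b\in\Q^p_\omega(X)$ defines an operator $\hat b$ on $\ell^p_E(X')$, of the same norm, with entries $\hat b_{x'y'}=P_{\pi^{-1}x'}bP_{\pi^{-1}y'}$. It lies in $\Q^p_{\omega'}(X';E)$ for a modulus $\omega'$ depending only on $\omega$ and $\pi$. By \eqref{eq:vector} and \eqref{eq:schur} on $X'$, for each $\varepsilon>0$ there are $R$ and $D$, independent of $b$, such that
\[
\|b\|\le\varepsilon+D\sup_{d(x',y')\le R}\|\hat b_{x'y'}\|.
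\]
Each of these entries belongs to $\Q^p_\omega(\pi^{-1}B(x',R))$. So if $b$ vanishes on $\{d(x,y)\le S\}$ and $S$ is large enough, then $\|b\|\le2\varepsilon$, as required.

For a coarse embedding the sets $\pi^{-1}B(x',R)$ are uniformly bounded, which proves (1). For the quotient map $G\to G/K$ they are isometric to one another and coarsely equivalent to $K$, so (2) follows from (1).

(3) Properties $\Qp$ and $\mathrm Q_q$ are equivalent by transposition, and Property $\mathrm Q_2$ is Property A, which implies all the others. So assume $1<r<p<2$, and that (v) fails for $r$. By Lemma \ref{lem:witness} there are $\omega$ and $c>0$ such that, for every $S$, some $b\in\Q^r_\omega(X)$ vanishes on $\{d(x,y)\le S\}$ and satisfies \eqref{eq:witness}.

The norm of $b_Y:\ell^\infty(Y)\to\ell^1(Y)$ is at most $\sharp Y$. By Grothendieck's theorem (see \cite{Pi}) there are probability measures $\lambda,\mu$ on $Y$ with
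\[
|\langle b_Y\xi',\eta'\rangle|\le K_G\,\sharp Y\,\|\xi'\|_{L^2(\lambda)}\|\eta'\|_{L^2(\mu)}\qquad\text{for all }\xi',\eta',
\]
where $K_G$ is a universal constant. Choose $\delta\in(0,1)$ with $(2\delta)^{1/r}+(2\delta)^{1-1/r}\le c/2$. Let $Z\subseteq Y$ be the set of points to which both measures give mass at most $1/(\delta\,\sharp Y)$. Then $\sharp(Y\setminus Z)\le2\delta\,\sharp Y$, so $|\langle b_Z\xi,\eta\rangle|\ge c\,\sharp Y/2$. Also $b_Z$ has norm at most $D=K_G/\delta$ on $\ell^2$.

Write $\frac1p=\frac{1-s}r+\frac s2$ with $s\in(0,1)$. By the Riesz--Thorin theorem, $b_Z/D\in\Q^p_{\omega^{1-s}}(X)$. This operator has norm at least $c/(2D)$ on $\ell^p$ and vanishes on $\{d(x,y)\le S\}$. So (v) fails for $p$.
\end{proof}

\subsection{Examples}

\begin{cor}\label{cor:ex}
Let $p\in(1,\infty)\setminus\{2\}$. The equivalent conditions of Theorem \ref{thm:main} hold for each of the following.
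\begin{enumerate}[\rm(1)]
\item Bounded geometry spaces which coarsely embed into the vertex set of a CAT(0) cube complex of any dimension, with the combinatorial metric. In particular, countable groups acting metrically properly on such a complex.
\item Spaces of at most exponential growth, such as connected graphs of bounded degree, with a coarse embedding into Hilbert space satisfying $\|\Phi(x)-\Phi(y)\|\ge C^{-1}d(x,y)^\alpha-C$ for some $\alpha>\frac1\pi\arccos|1-\frac2p|$.
\item A box space of the free group, and a finitely generated group, which do not have Property A.
\item A finitely generated group which does not coarsely embed into Hilbert space.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Send a vertex to the characteristic function of the set of hyperplanes separating it from a base vertex. The squared Hilbert distance is then the combinatorial distance, so Theorem \ref{thm:geom}(a) applies.

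(2) Apply Theorem \ref{thm:geom}(b) with $\gamma=1/\alpha$.

(3) The box space of \cite{AGS} fails Property A, and its components carry wall metrics which are uniformly coarsely equivalent to their graph metrics. Embed the components in orthogonal subspaces as in (1), and shift the $n$-th one by $n$ along a new coordinate axis. This is a coarse embedding with integer squared distances. Finitely generated groups without Property A that act properly on CAT(0) cube complexes are constructed in \cite{AO,Os}.

(4) Arzhantseva and Tessera \cite[Theorem 1]{AT} construct a finitely generated group $(\bigoplus\Z/2)\rtimes H$ which does not coarsely embed into Hilbert space, where $H$ acts properly on a CAT(0) cube complex. The kernel is locally finite, so it has Property A. Now use (1) and Proposition \ref{prop:perm}(2).
\end{proof}

At $p=2$ the threshold in (2) becomes $\frac12$, which is the threshold in the criterion for Property A of Guentner and Kaminker \cite{GK}. It tends to $0$ as $p\to1$ or $p\to\infty$, where no hypothesis is needed by \cite{SZ}. By (3), the theorem of Roe and Willett \cite{RW} also has no analogue for $p\neq2$: all ghosts in $B^p_u(X)$ can be compact without $X$ having Property A.

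Some hypothesis on $X$ is nevertheless needed for every $p\in(1,\infty)$. Recall that an expander sequence $(G_n)$ \emph{weakly embeds} into $X$ if there are uniformly Lipschitz maps $G_n\to X$ whose largest fibres have size $o(\sharp G_n)$.

\begin{cor}
If an expander sequence weakly embeds into $X$, then for every $p\in(1,\infty)$ there is a quasi-local operator on $\ell^p(X)$ outside $B^p_u(X)$.
\end{cor}

\begin{proof}
Let $\mu_n$ be the image of the uniform probability measure on $G_n$, and put $(b_n)_{xy}=\mu_n(x)^{1/p}\mu_n(y)^{1/q}$. Then $\|P_Ub_nP_V\|=\mu_n(U)^{1/p}\mu_n(V)^{1/q}$. By expansion, $\min\{\mu_n(U),\mu_n(V)\}\le Ce^{-R/C}$ for $R$-separated $U,V$, with $C$ independent of $n$. So all the $b_n$ lie in one set $\Q^p_\omega(X)$ and have norm $1$. Their entries tend uniformly to $0$, so $\|m\circ b_n\|\to0$ for every bounded kernel $m$ of finite propagation, by \eqref{eq:schur}. Thus Property $\Qp$ fails, and Theorem \ref{thm:main} applies.
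\end{proof}

\subsection{Questions}
For $p\ne2$, the exact criteria in Theorem \ref{thm:main} are analytic, and we have not found a purely geometric description of Property $\Qp$. Coarse embeddability into Hilbert space is not necessary, by Corollary \ref{cor:ex}(4), but we do not know whether it is sufficient.

\begin{question}
Does Theorem \ref{thm:geom} hold without assuming (a) or (b)?
\end{question}

By Proposition \ref{prop:perm}(3), the values of $1/p$ for which Property $\Qp$ fails form an interval symmetric about $\frac12$. The examples above realise the empty set, $\{\frac12\}$ and $(0,1)$.

\begin{question}
Can any other interval occur? In particular, is the exponent in Corollary \ref{cor:ex}(2) optimal?
\end{question}

\end{document}
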